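# The growth rates of terminating vector addition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_V(N)$ be the length of the longest run of a terminating vector addition system with states $V$ whose counters start at most $N$. Tight bounds on $L_V$ were known when it is polynomial, and otherwise only its level in the Grzegorczyk hierarchy. We determine $L_V$ in all cases, up to a constant factor in the argument. It is a composition of Ackermann branches applied to $N^e$ or to $N^{N^e}$. Every such function occurs, and the right one is computable in polynomial space.

## 1. Introduction

A *vector addition system with states* (VASS) $V$ is a finite directed multigraph with states $Q$ and transitions $T$, each transition labelled by a vector in $\mathbb Z^d$. A *run* follows a path and adds the labels to $d$ counters, which must stay nonnegative. We call $V$ *terminating* if no configuration has an infinite run. By König's lemma, the maximal length $L_V(N)$ of a run that starts with all counters at most $N$ is then finite.

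### Previous results

- Zuleger [Z17], building on Kosaraju and Sullivan [KS], constructed a lexicographic ranking function for every terminating VASS. For strongly connected $V$, its order $k$ gives $L_V=\Omega(N^k)$, and $L_V=\Theta(N^k)$ if $V$ is conservative. He asked for precise bounds for non-conservative systems. See also [BCK+].
- Leroux [L] proved that $L_V$ is either polynomially bounded or $2^{\Omega(N)}$, and that the cases can be distinguished in polynomial time.
- Zuleger [Z20] proved that in the polynomial case a strongly connected VASS has $L_V=\Theta(N^e)$, with the integer $e$ computable in polynomial time. Ajdarów and Kučera [AK] extended this classification to arbitrary control graphs, where deciding $L_V=O(N^2)$ is coNP-complete.
- Kučera, Leroux and Velan [KLV] decide in polynomial time whether $L_V$ lies in a fixed level of the Grzegorczyk hierarchy. If it does not, it grows at least as fast as the generator of the next level.

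See [K] for a survey. To my knowledge, nothing finer was known above the polynomials. These results do not separate $2^N$, $N^N$, $2^{N^2}$ and $2^{2^N}$, and they do not say which intermediate rates are possible.

### New results

Write $f^{[m]}$ for the $m$-th iterate of $f$. Put $F_1(X)=2X$ and $F_{k+1}(X)=F_k^{[X]}(1)$, so that $F_2(X)=2^X$ and $F_3$ is the tower function. Logarithms are binary. A **normal form** is a function

$$F_{k_1}\circ\cdots\circ F_{k_m}\big(N^e(\log N)^\varepsilon\big),\qquad m\ge0,\quad k_1\ge\dots\ge k_m\ge2,\quad e\in\{1,2,\dots\},$$

where $\varepsilon\in\{0,1\}$, and $\varepsilon=1$ is allowed only if $m\ge1$ and $k_m=2$. Note that $F_2(N^e\log N)=N^{N^e}$.

Write $f\preceq g$ if $f(N)\le g(CN)$ for some constant $C$ and all large $N$. Write $f\sim g$ if $f\preceq g\preceq f$, and $f\prec g$ if only $f\preceq g$ holds. Thus $L\sim N^e$ means $L=\Theta(N^e)$, and $L\sim 2^{N^e}$ means $L=2^{\Theta(N^e)}$.

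**Theorem 1.**

(a) Let $V$ be a terminating VASS whose graph has a cycle. Then $L_V\sim f$ for exactly one normal form $f$. The same holds for the maximal value of each counter, and for the maximal number of uses of each transition that lies on a cycle.

(b) For every normal form $f$ there is a strongly connected terminating VASS $V$ with $L_V\sim f$.

**Theorem 2.** The normal forms in Theorem 1(a) are computable in polynomial space, with labels in binary. For each fixed $e$ and strongly connected $V$, polynomial time suffices to decide whether $L_V\preceq N^{N^e}$ and, if so, to compute its normal form.

The complete list of growth rates therefore begins

$$\begin{aligned}
&N\prec N^2\prec\cdots\prec 2^N\prec N^N\prec 2^{N^2}\prec N^{N^2}\prec\cdots\\
&\prec 2^{2^N}\prec 2^{N^N}\prec 2^{2^{N^2}}\prec\cdots\prec F_3(N)\prec F_3(N^2)\prec\cdots\prec F_3(2^N)\prec\cdots
\end{aligned}$$

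For example, no VASS has complexity $2^{\Theta(N^{3/2})}$ or $2^{\Theta(N\log^2N)}$. A complexity that is not $2^{N^{O(1)}}$ is at least $2^{2^{\Omega(N)}}$. An elementary complexity has an exact, computable tower height. I leave open whether polynomial time suffices for all strongly connected VASS.

### Method and credits

We determine the growth of counters and transitions from the slowest upwards. The main step, Proposition 7, shows that either one more quantity has a small upper bound, or all remaining quantities can be pumped to the next value in an explicit list. It is proved by deleting the rarest transitions and analysing what can happen between their uses.

Several ingredients come from earlier work:

- The duality between nonnegative multi-cycles and linear ranking functions is from [KS, Z17].
- Splitting a counter over components according to products of known bounds, and scheduling cycles in layers, adapt [Z20].
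- Repeated doubling adapts the iteration schemes of [L].
- The passage to arbitrary graphs follows [AK].
- The examples use the classical constructions of [HP, MM].

The proofs use no theorem about VASS from the literature.

## 2. Arithmetic of normal forms

Each $F_k$ is strictly increasing. For $X\ge1$ we have $F_{k+1}(X)\ge F_k(X)\ge2X$ and

$$F_k^{[m]}(F_{k+1}(X))=F_{k+1}(X+m),\qquad F_{k+1}(m)\le F_k^{[m]}(X)\le F_{k+1}(X+m).\tag{1}$$

Put $E(u,v)=\binom{u+v}{u}$. The usual binomial estimates give, for $1\le u\le v$,

$$(1+v/u)^u\le E(u,v)\le\min\{(1+v/u)^{3u},\,(1+v)^u\},\qquad 2^u\le E(u,u)\le4^u.\tag{2}$$

Call $\kappa=(k_1,\dots,k_m)$ the *word* of a normal form.

**Lemma 3.** Let $f$ be a normal form with word $\kappa=(k_1,\dots,k_m)$.

(a) $f(2N)\ge2f(N)$ for $N\ge2$.

(b) If $m\ge1$ and $k_1>k\ge2$, then $F_k(f)\sim f$.

(c) If $m\ge1$, then $f^2\sim f$. If also $\kappa\ne(2)$, then $f^{\log f}\sim f$.

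(d) Order normal forms lexicographically by $(\kappa,e,\varepsilon)$. Words are also compared lexicographically, a proper prefix being smaller. If $f$ precedes $g$, then $f(CN)=o(g(N))$ for every $C$. In particular $f\prec g$.

*Proof.* (a) This holds for $N^e(\log N)^\varepsilon$. It is preserved by $F_k$, because $F_k(2X)\ge F_k(X+1)\ge2F_k(X)$.

(b) Write $f=F_{k_1}(h)$. By (1), $F_k(f(N))\le F_{k_1}(h(N)+1)\le f(2N)$.

(c) If $k_1\ge3$, use (b) with $k=2$. Otherwise $f=2^h$, so $f(N)^2\le f(2N)$. If $m\ge2$, then $h^2\sim h$, and hence $f^{\log f}=2^{h^2}\sim f$.

(d) By (a), it suffices to show for every $C$ that $f(CN)\le g(N)$ eventually. Cancel the common prefix of the words. If both become empty, the claim is clear. Otherwise $g\ge F_k$ for some $k$, and all indices of $f$ are below $k$. If $k=2$, then $f$ is polynomially bounded. If $k\ge3$, then for a constant $c$ and large $N$,
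$$f(CN)\le F_{k-1}^{[c]}(N)\le F_{k-1}^{[c]}(F_k(N-c))=F_k(N).\qquad\square$$

We use (a) without comment to absorb constant factors. Monotone operations respect $\sim$.

**Lemma 4.** Let $p,b,b'$ be normal forms and let $a(\xi)$ be one of

$$\xi+pb,\qquad \xi\,E(b,b'),\qquad \xi\,p^{b},\qquad \xi^{E(b,b')},\qquad F_k^{[b]}(\xi)\quad(k\ge2).\tag{3}$$

There is a normal form $\theta_a$, computable in polynomial time, such that $a(M)\sim\max(M,\theta_a)$ for every normal form $M$.

*Proof.* We first show that four operations preserve normal forms up to $\sim$.

*The function $F_k(b)$* is a normal form, or is equivalent to $b$ by Lemma 3(b).

*A product of two normal forms* is a monomial, or is equivalent to the larger factor by Lemma 3(c).

*The power $p^b$.* If $b=N^e$ and $p=N^j$, then $p^b\sim N^{N^e}$. If $b=N^e$ and $p=F_2(N^j(\log N)^\varepsilon)$, then $p^b=F_2(N^{e+j}(\log N)^\varepsilon)$. In all other cases $R=\max(p,2^b)\succeq2^{2^N}$, and $R\le p^b\le R^{\log R}\sim R$.

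*The binomial $E(b,b')$.* If $b=b'$, it is equivalent to $2^b$. If $b\prec b'$, then eventually $b'/b\ge(b')^{1/c}$ for a constant $c$. This is clear for polynomial $b'$, and otherwise follows from $b^2\prec b'$. Now (2) gives $E(b,b')\sim(b')^b$.

For the five maps in (3), let $\theta_a$ be the normal form of, respectively,
$$pb,\qquad E(b,b'),\qquad p^b,\qquad 2^{E(b,b')},\qquad F_{k+1}(b).$$
Let $R$ be the larger of $M$ and $\theta_a$. In each case $R\preceq a(M)$.

The converse is immediate in the first case. In the next two, $a(M)\preceq R^2$ and $R\succeq2^N$. In the fourth, $a(M)\preceq R^{\log R}$ and $R\succeq2^{2^N}$. So Lemma 3(c) applies.

In the last case the word of $R$ starts with an index at least $k+1$. If that index is $k+1$, write $R=F_{k+1}(h)$. Then $b\preceq h$, so $F_k^{[b]}(R)=F_{k+1}(h+b)\preceq R$. If it is larger, then $F_k^{[b]}(R)\le F_{k+1}(R+b)\preceq R$ by Lemma 3(b). $\square$

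## 3. Tours

From now on, *connected* and *component* refer to the underlying undirected graph unless we say "strongly". An *item* is a counter or a transition. Its *value* in a run is the counter's maximum, or the number of uses of the transition.

For every transition $t$ from $q$ to $q'$, introduce two fictitious edges with label zero: $t^+$ from $q$ to $q'$, and $t^-$ from $q'$ to $q$. We call them *$t$-links*. They do not count as transitions. A **tour** is a closed walk of transitions and links that uses $t^+$ and $t^-$ equally often, for every $t$. For a tour $w$ we define:

- its *skew*, the maximum of $|\#t^+-\#t^-|$ over all $t$ and all prefixes;
- its *effect* $\Delta_z(w)$ on an item $z$, the total change of the counter $z$ or the number of uses of the transition $z$;
- its *demand* on a counter $x$, the maximum of $-\Delta_x$ over all prefixes.

Demand and skew are subadditive under interleaving. The skew of a concatenation of tours is the maximum of their skews. The same holds for the demand on $x$ if each tour has $\Delta_x\ge0$.

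In a connected graph, a tour $w$ can be *rebased* at any state by forming $\gamma w\gamma^{-1}$ with a simple path $\gamma$ of links. This adds $O(1)$ links and at most $1$ to the skew.

The next lemma replaces links by pieces of other tours.

**Lemma 5.** Let $w$ be a tour of skew at most $c$. Let $\rho,\rho'$ be tours based at the source and the target of $t$, respectively. Suppose each uses the transition $t$ at least as often as $w$ uses $t$-links. Then there is a tour that interleaves $w$, with its $t$-links removed, and at most $2c$ complete copies of $\rho$ or $\rho'$.

*Proof.* Along $w$, the height $\#t^+-\#t^-$ stays in $[-c,c]$ and starts and ends at $0$. Fix $j$ with $-c\le j<c$. The links that move the height between $j$ and $j+1$ alternate in direction, and their number $2r$ is even. The first is $t^+$ if $j\ge0$, and $t^-$ otherwise.

If $r>0$, take a copy of $\rho$ in the first case and of $\rho'$ in the second. It uses $t$ at least $r$ times. So it can be cut into $2r$ consecutive pieces that lead alternately from one end of $t$ to the other. Substitute these pieces for the $2r$ links. Do this for every $j$. $\square$

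## 4. Contexts and atoms

A context records which items already have bounds. Formally, a **context** $\Gamma$ is a VASS, not necessarily terminating or connected, with the following data.

- Some counters $x$ are *capped*. Each has its own symbol $p_x$.
- Some transitions $t$ are *budgeted*. Each has a symbol $b_t$. Transitions may share a symbol, and the budget symbols in use are linearly ordered.

All other items are *free*.

A **valuation** assigns integers $\ge2$ to the caps and integers $\ge1$ to the budgets, nondecreasing along their order. It also specifies an integer *size* $X\ge4$ that is at least every cap and budget. For a free transition $t$ we put $b_t=X$.

A run is **admissible** if each capped counter $x$ stays at most $p_x$, each budgeted transition $t$ is used at most $b_t$ times, and the free counters start at most $X$. Free transitions are unrestricted.

A **pure atom** is a formal expression from (3), where $p$ is a cap symbol, $b,b'$ are budget symbols, and $2\le k\le|T|+1$. An **atom** is defined in the same way, except that each of the slots $p,b,b'$ may also hold the variable $\xi$. We identify $E(u,v)$ with $E(v,u)$. Under a valuation an atom $a$ becomes a function with $a(\xi)\ge\xi$. It is nondecreasing in $\xi$ and in each slot.

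For a set $\mathcal A$ of atoms put
$$\Phi_{\mathcal A}(\xi)=\max\big(\{2\xi\}\cup\{a(\xi):a\in\mathcal A\}\big).$$

Suppose $\Gamma$ has a budget symbol, and let $n$ be the least one. Let $\Gamma^-$ be the context obtained by deleting the transitions with symbol $n$. A valuation of $\Gamma$ gives *reduced valuations* of $\Gamma^-$: the caps are unchanged, each remaining budget $b$ becomes $\beta=\lceil b/n\rceil$, and the size is any integer $\ge X$. One should think of $\Gamma^-$ as one of $n$ rounds of $\Gamma$.

**Lemma 6.** There are an explicit map $a\mapsto a^*$ from atoms of $\Gamma^-$ to pure atoms of $\Gamma$, and a constant $c$, such that the following hold on $[X,\infty)$ for all valuations. Atoms of $\Gamma^-$ are evaluated with the reduced budgets.

(a) $a^*\le a^{[cn]}$.

(b) If $\xi E(n,n)\in\mathcal A$ and $\mathcal A^-=\{a:a^*\in\mathcal A\}$, then $\Phi_{\mathcal A^-}^{[n]}\le\Phi_{\mathcal A}^{[c]}$.

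*Proof.* The table lists all atoms $a$, an auxiliary map $\bar a$, and $a^*$.

| $a$ | $\bar a$ | $a^*$ |
|---|---|---|
| a pure atom | $a$ | the same expression with $b,b'$ for $\beta,\beta'$ |
| $\xi+\xi\beta$ | $a$ | $\xi E(n,b)$ |
| $\xi+p\xi$ | $a$ | $\xi p^n$ |
| $\xi+\xi\cdot\xi$ | $\xi^2$ | $\xi^{E(n,n)}$ |
| $\xi E(\beta,\xi),\ \xi\cdot\xi^\beta$ | $\xi^{1+\beta}$ | $\xi^{E(n,b)}$ |
| $\xi E(\xi,\xi),\ \xi p^\xi,\ \xi\cdot\xi^\xi,\ \xi^{E(\beta,\xi)},\ \xi^{E(\xi,\xi)}$ | $F_2(\xi)$ | $F_2^{[n]}(\xi)$ |
| $F_k^{[\xi]}(\xi)$ | $F_{k+1}(\xi)$ | $F_{k+1}^{[n]}(\xi)$ |

The last entry is an atom of $\Gamma$ because $\Gamma^-$ has fewer transitions. Write $f\approx g$ if each of $f,g$ is bounded on $[X,\infty)$ by a fixed iterate of the other, uniformly in the valuation.

*First, $a\approx\bar a$.* This is clear in rows 1–4 and follows from (1) in row 7. In row 6, each map lies between $2^\xi$ and $\xi^{4^\xi}\le F_2^{[3]}(\xi)$. In row 5, let $a(\xi)=\xi E(\beta,\xi)$. Then $\xi\beta\le\xi^2\le a(\xi)\le\xi^{1+2\beta}$, and by (2),
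$$a(a(\xi))\ge a(\xi)\,(a(\xi)/\beta)^\beta\ge\xi^{1+\beta}.$$

*Second, $\bar a^{[n]}\approx a^*$.* Since $n\le b$, we have $b\le n\beta\le2b$. With (2) this gives
$$n\log E(\beta,\beta')=\Theta(\log E(b,b')),\quad n\log(1+\beta)=\Theta(\log E(n,b)),\quad n=\Theta(\log E(n,n)).$$
Together with $\log(1+p)=\Theta(\log p)$, these estimates cover rows 1–5. Rows 6 and 7 are equalities. This proves (a).

For (b), note that doubling and each $\bar a$ belong to one of the following kinds:
$$\xi+\alpha,\qquad \alpha\xi,\qquad \xi^\alpha,\qquad F_2^{[\alpha]}(\xi),\qquad F_3^{[\alpha]}(\xi),\quad\dots$$
Here $\alpha$ is a positive integer, at least $2$ in the second and third kinds. Maps of the same kind commute. We claim that $f\circ g\le g\circ f$ on $[4,\infty)$ if $f$, with parameter $\alpha$, is of an earlier kind than $g$.

- For $f=\xi+\alpha$, this holds because $g$ is a strictly increasing integer function.
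- For $f=\alpha\xi$ and $g$ a power, it is clear.
- For $g=F_2$, use $\alpha2^\xi\le2^{\alpha\xi}\le2^{\xi^\alpha}$.
- For $g=F_k$ with $k\ge3$, we have $\xi+\alpha\le f(\xi)\le F_{k-1}^{[\alpha]}(\xi)$. Hence $f(F_k(\xi))\le F_k(\xi+\alpha)\le F_k(f(\xi))$.

The claim passes from $g$ to its iterates, so it holds in all cases.

The number $\Phi_{\mathcal A^-}^{[n]}(\xi)$ arises by applying $n$ maps to $\xi$, each a doubling or an atom $a\in\mathcal A^-$. Replace each $a$ by $\bar a^{[O(1)]}$. Then sort the maps so that earlier kinds are applied first and equal maps are adjacent. Neither step decreases the result. We obtain a bounded number of blocks. Each is at most $2^n\xi\le\xi E(n,n)$, or at most $\bar a^{[O(n)]}\le(a^*)^{[O(1)]}$ with $a^*\in\mathcal A$. $\square$

## 5. The dichotomy

A free item is **$\mathcal A$-small** if there is a constant $c$ such that, for all valuations, its value in every admissible run is at most $\Phi_{\mathcal A}^{[c]}(X)$.

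Given a valuation and an integer *target* $Y\ge X$, a **$c$-gadget** is a tour with these properties:

- **(G1)** Its skew is at most $c$, and it has at most $cb_t$ $t$-links for every transition $t$.
- **(G2)** On each capped counter $x$, its demand is at most $cp_x$ and its effect is nonnegative.
- **(G3)** On each free counter, its demand is at most $cX$.
- **(G4)** It contains at most $cY$ transitions, counted with multiplicity.

The gadget *pumps* a free item if its effect on that item is at least $Y-cX$.

**Proposition 7.**

**(A)** Let $\Gamma$ be a connected context and $\mathcal A$ a set of pure atoms. At least one of the following holds.

1. Some free item is $\mathcal A$-small.
2. There is $c$ such that, for every valuation and every target with $Y\le a(X)$ for all pure atoms $a\notin\mathcal A$, some $c$-gadget pumps all free items.

**(B)** Let $\Gamma$ be any context, $\mathcal A$ a set of atoms, and $z$ a free counter. At least one of the following holds.

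1. The counter $z$ is $\mathcal A$-small.
2. The counter $z$ is *large*: there is $c$ such that, for every valuation and every target with $Y\le a(X)$ for all atoms $a\notin\mathcal A$, some $c$-gadget pumps $z$.

An algorithm reports an alternative that holds, and names the item in case (A1).

We use induction on $|T|+|Q|$ plus the number of free items. For each context we prove (A) before (B). Implicit constants depend only on $\Gamma$ and $\mathcal A$, never on the valuation or the target.

### Proof of (A)

Steps 1 and 2 are the algorithm. Steps 3 and 4 construct the gadgets when it finds no small item.

**Step 1: a linear program.** For a capped counter $x$, let $G_x$ be the graph on $Q$ consisting of the free transitions and the budgeted $t$ with $\xi+p_xb_t\notin\mathcal A$. Extend effects linearly to vectors $\nu$ indexed by the free transitions. Let $\mathcal K$ be the rational cone defined by these constraints:

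- $\nu$ is a circulation, that is, inflow equals outflow at every state;
- $\Delta_z(\nu)\ge0$ for every free item $z$, so in particular $\nu\ge0$;
- $\Delta_x(\nu|_D)\ge0$ for every capped $x$ and every component $D$ of $G_x$.

Let $\nu$ count the free transitions of an admissible run. We claim that it satisfies each constraint up to an error $O(\Phi_{\mathcal A}(X))$. The run uses $O(X)$ budgeted transitions and the free counters start at most $X$, which settles the first two groups. For the third, cut the run at the transitions outside $G_x$. This leaves at most $1+\sum_{t\notin G_x}b_t$ segments. Each lies in one component and has effect at least $-p_x$ on $x$. Hence
$$\Delta_x(\nu|_D)\ge-p_x\Big(1+\sum_{t\notin G_x}b_t\Big)-O(X)\ge-O(\Phi_{\mathcal A}(X)).$$

Suppose $\Delta_z$ vanishes on $\mathcal K$ for some free item $z$. By Farkas' lemma, $-\Delta_z$ is a linear combination of the forms defining $\mathcal K$, with nonnegative coefficients on the inequalities. Thus $\Delta_z(\nu)\le O(\Phi_{\mathcal A}(X))$ for every admissible run. Prefixes of admissible runs are admissible, so $z$ is $\mathcal A$-small.

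Otherwise, adding and scaling points of $\mathcal K$ gives an integer vector $\mu\in\mathcal K$ with $\Delta_z(\mu)\ge1$ for all free items $z$. In each component of the graph of free transitions, choose an *anchor* state $q$. By Euler's theorem, there is a closed path $\pi_q$ at $q$ that uses each transition $t$ of that component exactly $\mu(t)$ times. For states that are not anchors, let $\pi_q$ be empty.

If no transition is budgeted, there is only one anchor $q$, and $\pi_q$ has nonnegative effect on every counter. Then $\pi_q^Y$ proves (A2). From now on assume there are budget symbols, and let $n$ be the least.

**Step 2: recursion.** If $\xi E(n,n)\notin\mathcal A$, go to Step 3 and call this *Case I*.

Otherwise let $\mathcal A^-$ be as in Lemma 6. For a set $Z$ of free counters, let $\Gamma_Z$ be $\Gamma^-$ with the free counters outside $Z$ deleted. Start with $Z$ equal to the set of all free counters. As long as (B) for $(\Gamma_Z,\mathcal A^-)$ reports some $z\in Z$ large, remove one such $z$ from $Z$.

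Suppose this stops with $Z\ne\emptyset$, so that all members of $Z$ are $\mathcal A^-$-small in $\Gamma_Z$. Take an admissible run of $\Gamma$. Cut it at each transition with symbol $n$, and after every $\lceil b_t/n\rceil$ uses of each other budgeted $t$. This gives $O(n)$ pieces.

If the counters in $Z$ are at most $X'\ge X$ when a piece starts, then the piece is admissible in $\Gamma_Z$ for the reduced valuation of size $X'$. So these counters stay at most $\Phi_{\mathcal A^-}^{[O(1)]}(X')$ during the piece and the deleted transition that may follow it. By Lemma 6(b), throughout the run they are at most
$$\Phi_{\mathcal A^-}^{[O(n)]}(X)\le\Phi_{\mathcal A}^{[O(1)]}(X).$$
Thus (A1) holds.

In the remaining *Case II*, the free counters are enumerated as $z_1,\dots,z_l$, and $z_j$ is large in $\Gamma_{\{z_j,\dots,z_l\}}$ for each $j$.

We prove (A2) in Cases I and II. Fix a valuation and a target $Y$ as in (A2). If $Y\le2X$, the empty tour works, so assume $Y>2X$. Then
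$$p_xb_t\ge Y-X\ge Y/2\qquad\text{for every budgeted } t\in G_x.\tag{4}$$

**Step 3: executing $\mu$.**

*Claim. For every power of two $m$ and every base state, there is a tour $\sigma_m$ with transition counts $m\mu$. It has skew $O(1)$, has $O(1+mb_t/Y)$ $t$-links for each $t$, and satisfies (G2) with a uniform constant.*

Give each transition $t$ the weight $b_t$, and take a spanning tree $\mathcal T$ of maximum weight. Let $\lambda_t$ be the least power of two that is at least $Y/b_t$. Then $\lambda_t<2Y/b_t$.

For a subtree $\mathcal S$ and a state $q$ in it, define $\sigma(\mathcal S,q,m)$ recursively. If $\mathcal S=\{q\}$, it is $\pi_q^m$. Otherwise remove a lightest edge $s$ of $\mathcal S$, obtaining subtrees $\mathcal S_1\ni q$ and $\mathcal S_2$. Let $\gamma$ be the path of links in $\mathcal S$ from $q$ to a state $q'\in\mathcal S_2$. With $h=\min(m,\lambda_s)$, put
$$\sigma(\mathcal S,q,m)=\big(\sigma(\mathcal S_1,q,h)\ \gamma\ \sigma(\mathcal S_2,q',h)\ \gamma^{-1}\big)^{m/h}.$$
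Call the bracketed tour an *$s$-block*. Let $\sigma_m=\sigma(\mathcal T,q,m)$. Its transition counts are $m\mu$. Its skew is at most the recursion depth, hence at most $|Q|$.

The weights of the removed edges do not decrease down the recursion. So the total number of $s$-blocks in $\sigma_m$ is $m/\min(m,\lambda_s)\le1+mb_s/Y$. The path $\gamma$ of an $s$-block uses only edges $t$ with $b_t\ge b_s$. This gives the bound on links.

For (G2), take two distinct anchors $q,q'$ in one component $D$ of $G_x$. A path between them in $G_x$ contains a budgeted edge, and free edges have the largest weight. By (4), all edges of this path therefore have weight at least $Y/(2p_x)$. Since $\mathcal T$ has maximum weight, the same holds on the tree path from $q$ to $q'$. In particular it holds for the edge $s$ at which the recursion separates them.

The paths $\pi_q$ and $\pi_{q'}$ occur only inside $s$-blocks, and equally often in each. In any prefix, their numbers of completed copies thus differ by at most $\lambda_s\le4p_x$. Consequently the transition counts of the prefix within $D$ equal $j\mu|_D$, for some $j\ge0$, up to an error $O(p_x)$. As $\Delta_x(\mu|_D)\ge0$ for every $D$, (G2) follows. This proves the claim.

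Note also that $\sigma_m$ has effect at least $m$ on every free item, and demand $O(m)$ on every counter.

**Step 4: rounds.** Put $X_0=X$. While $X_i<Y$, define
$$Y_i=\begin{cases}X_i&\text{in Case I},\\ \min\big(\{Y\}\cup\{a(X_i):a\notin\mathcal A^-\}\big)&\text{in Case II},\end{cases}\qquad X_{i+1}=\max(2X_i,Y_i).$$
Here $a$ ranges over atoms of $\Gamma^-$, with reduced budgets. Let $r$ be the first index with $X_r\ge Y$. Then
$$\sum_{i\le r}X_i\le4Y\qquad\text{and}\qquad r=O(n).\tag{5}$$

The first bound holds because $X_r\le2Y$ and the sequence at least doubles. In Case I, the second follows from $Y\le XE(n,n)\le4^nX$. In Case II, each round with $X_{i+1}<Y$ satisfies $X_{i+1}\ge a(X_i)$ for some $a\notin\mathcal A^-$. No atom can serve in $cn$ such rounds, because $a^{[cn]}(X)\ge a^*(X)\ge Y$ by Lemma 6(a). This proves (5).

For each $i<r$ we construct a tour $R_i$ at a fixed base state with these properties:

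- **(R1)** It has skew $O(1)$ and $O(\lceil b_t/n\rceil+X_ib_t/Y)$ $t$-links for each $t$.
- **(R2)** It satisfies (G2) with a uniform constant.
- **(R3)** On each free counter, it has demand $O(X_i)$ and effect at least $X_{i+1}$.
- **(R4)** It contains $O(X_{i+1})$ transitions.

The numbers $b_t$ always refer to the original valuation.

First we define a tour $w$. In Case I it is empty. In Case II, take a gadget $w_j$ that pumps $z_j$ in $\Gamma_{\{z_j,\dots,z_l\}}$, for the reduced valuation of size $X_i$ and the target $Y_i$. View $w_j$ as a tour of $\Gamma$ and rebase it. For a uniform integer $c$, it has

- demand at most $cX_i$ on $z_j,\dots,z_l$;
- effect at least $Y_i-cX_i$ on $z_j$;
- demand at most $cY_i$ on $z_1,\dots,z_{j-1}$, by (G4).

Define constants $m_j=1+c\sum_{j'>j}m_{j'}$ and put $w=w_1^{m_1}\cdots w_l^{m_l}$. On $z_j$, the factors up to and including $w_j^{m_j}$ have demand $O(X_i)$ and effect at least $m_jY_i-O(X_i)$. The later factors have total demand at most $(m_j-1)Y_i$.

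In both cases, therefore, $w$ has demand $O(X_i)$ and effect at least $Y_i-O(X_i)$ on every free counter. It satisfies (R2) and (R4) and has skew $O(1)$. It has $O(\lceil b_t/n\rceil)$ $t$-links for budgeted $t$, and $O(X_i)$ $t$-links for free $t$.

Choose a power of two $m=\Theta(X_i)$ that exceeds the number of $t$-links of $w$ for every free $t$. Since $\sigma_m$ uses every free transition at least $m$ times, Lemma 5 replaces all these links of $w$ by $O(1)$ interleaved copies of $\sigma_m$. The links inside those copies are kept. Append $O(1)$ further copies of $\sigma_m$, so that the effect on each free counter is at least $Y_i+2X_i\ge X_{i+1}$. By Step 3, the resulting tour $R_i$ satisfies (R1)–(R4).

Finally take a power of two $m'$ with $Y\le m'<2Y$. Choose a uniform integer $c_1$ such that, on free counters, $R_i$ has demand at most $c_1X_i$ and $\sigma_{m'}$ has demand at most $c_1X_r$. Consider
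$$R_0^{c_1}R_1^{c_1}\cdots R_{r-1}^{c_1}\,\sigma_{m'}.$$

The factor $R_i^{c_1}$ has demand at most $c_1X_i$ and effect at least $c_1X_{i+1}$ on each free counter. Each factor thus pays for the next, and the total demand is at most $c_1X$. This is (G3). Property (G2) follows from (R2) and Step 3, and (G4) follows from (R4) and (5).

The skew is $O(1)$. Since every $b_t\ge n$, (5) bounds the number of $t$-links by
$$O\Big(r\lceil b_t/n\rceil+\frac{b_t}{Y}\sum_{i\le r}X_i\Big)=O(b_t).$$
So (G1) holds. The effect on every free item is at least $m'\ge Y$. This proves (A2).

### Proof of (B)

Suppose $\Gamma$ is disconnected. Apply (B) to each component, restricting $\mathcal A$ to the atoms of that component. Every run stays in one component. Hence $z$ is small if it is small in all components, and large if it is large in one.

Suppose $\Gamma$ is connected. Apply (A) to the pure atoms of $\mathcal A$. In case (A2), $z$ is large. In case (A1) we obtain an $\mathcal A$-small item $z_0$, and we are done if $z_0=z$.

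Otherwise form $\Gamma'$ by giving $z_0$ a new cap symbol, or a new greatest budget symbol. For an atom $a$ of $\Gamma'$, let $a^\circ$ be the atom of $\Gamma$ obtained by replacing the new symbol by $\xi$. Apply (B) to $\Gamma'$, the set $\mathcal A'=\{a:a^\circ\in\mathcal A\}$, and $z$.

*Suppose $z$ is small there.* Let $X'=\Phi_{\mathcal A}^{[O(1)]}(X)$ be the bound on $z_0$. Use $X'$ both as the size and as the value of the new symbol. Then every admissible run of $\Gamma$ is admissible in $\Gamma'$. For $\xi\ge X'$ we have $a(\xi)\le a^\circ(\xi)$, and so $\Phi_{\mathcal A'}(\xi)\le\Phi_{\mathcal A}(\xi)$. Thus $z$ is $\mathcal A$-small.

*Suppose $z$ is large there.* Keep the size $X$ and give the new symbol the value $X$. Then $a(X)=a^\circ(X)$, so a target allowed for $\Gamma$ is allowed for $\Gamma'$. A gadget of $\Gamma'$ for this valuation is a gadget of $\Gamma$. Thus $z$ is large.

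This completes the proof of Proposition 7. $\square$

## 6. The classification

### Strongly connected systems

Let $V$ be strongly connected and terminating. Let $f=(f_x)$ assign a normal form to each counter. Let $\mathrm{val}_z(N)$ be the largest value of the item $z$ in a run that starts, in any state, with counters at most $f(N)$.

We first observe that all counters can be made large at once.

**(S)** *Suppose normal forms $g_x$ satisfy $g_x\preceq\mathrm{val}_x$ for all counters $x$. Then there is $C$ such that, for large $N$ and all states $q,q'$, some run leads from $(q,f(CN))$ to a configuration $(q',v)$ with $v\ge g(N)$.*

Indeed, for each $x$ take a run from a vector at most $f(C_1N)$ that ends with $x\ge g_x(N)$. Execute these $d$ runs in succession, joined by simple paths. It suffices to start from $d\,f(C_1N)+O(1)\le f(CN)$.

**Proposition 8.** For each item $z$, one can compute a normal form $g_z\sim\mathrm{val}_z$.

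*Proof.* We maintain a normal form $M$ and a set of *settled* items, with this invariant:

- each settled $z$ has a known normal form $g_z\sim\mathrm{val}_z$ with $g_z\preceq M$;
- each unsettled $z$ has $\mathrm{val}_z\succeq M$.

Initially $M=N$ and nothing is settled. The invariant holds because $f_x\succeq N$, and because every transition lies on a cycle, which can be repeated $\Omega(N)$ times.

While some item is unsettled, perform the following stage. Call a counter *dormant* if $f_x\succ M$. Dormant counters are unsettled. Form a context by deleting the dormant counters, capping the settled counters, and budgeting the settled transitions. Use one budget symbol for each distinct $g_t$, ordered by $\prec$. By Lemma 3(d), for large $N$ the assignment
$$\mathbf v_N:\qquad p_x=g_x(N),\quad b_t=g_t(N),\quad X=M(N)$$
is a valuation. Lemma 4 gives a normal form $\theta_a$ for every pure atom $a$. Apply Proposition 7(A) with $\mathcal A=\{a:\theta_a\preceq M\}$.

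*Case (A1): an item $z$ is small.* For $a\in\mathcal A$ we have $a(M)\sim M$. Hence there is $C_1$ such that, under $\mathbf v_N$ and for large $N$, $\Phi_{\mathcal A}(M(N))\le M(C_1N)$. Monotonicity in the slots gives $\Phi_{\mathcal A}^{[c]}(M(N))\le M(C_1^cN)$.

For a suitable $C$, every run from a vector at most $f(N)$ is admissible under $\mathbf v_{CN}$. So $\mathrm{val}_z\preceq M$. Settle $z$ with $g_z=M$.

*Case (A2).* Let $M^+$ be the least normal form in the finite set
$$\{\theta_a:a\notin\mathcal A\}\cup\{f_x:x\text{ dormant}\}.\tag{6}$$
Assume for now that this set is nonempty, so that $M^+\succ M$. Choose $C_0$ such that, under $\mathbf v_{C_0N}$ and for large $N$, every pure $a\notin\mathcal A$ has $a(X)\ge M^+(N)$. For large $N$, the number $Y=M^+(N)$ is then an allowed target. Take a $c$-gadget that pumps all free items.

By the invariant, there is $C_1$ such that for every transition $t$ some run from $f(C_1N)$ uses $t$ at least $cb_t$ times. Adding simple paths turns this run into closed paths at either end of $t$. These have no links and have demand $O(f(C_1N))$. Using them in Lemma 5, we remove all links of the gadget. The result is a closed path $\pi$ of $V$.

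Put $g'_x=g_x$ for settled counters, $g'_x=M$ for free counters, and $g'_x=f_x$ for dormant counters. In each case $f_x\preceq g'_x\preceq\mathrm{val}_x$. By (G2), (G3) and (G4) respectively, the demand of $\pi$ on $x$ is at most $g'_x(C_2N)$ for a constant $C_2$. By (S), $\pi$ can therefore be executed after a run from $f(CN)$.

Free counters have $f_x\preceq M$. So the effect of $\pi$ on each free item is at least $Y-O(M(C_3N))$ for a constant $C_3$. By Lemma 3(d), this is eventually at least $Y/2$. Thus $\mathrm{val}_z\succeq M^+$ for all free $z$. The same holds for dormant counters by the choice of $M^+$. Replace $M$ by $M^+$.

If the set (6) were empty, we could fix a large $N$ and run this construction with arbitrarily large $Y$. The demands would be bounded independently of $Y$. An unsettled item would then have unbounded value from a fixed configuration, contradicting termination.

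Between two settlements, $M$ strictly increases within a fixed finite set of normal forms. So the procedure ends. $\square$

### Proof of Theorem 1(a)

A *route* is a sequence $S_1,\dots,S_r$ of distinct strongly connected components, each with a transition to the next. Put $f^1_x=N$ for all $x$. Let $f^{i+1}$ be the vector of normal forms that Proposition 8 gives for the counters of $S_i$ with initial bounds $f^i$.

By induction on $i$, there is $C$ such that the following hold for large $N$.

- Every run along the route that starts with counters at most $N$ enters $S_i$ with counters at most $f^i(CN)$.
- For each state of $S_i$, some run that starts with counters at most $CN$ reaches it with counters at least $f^i(N)$.

The inductive step uses Proposition 8 for the first statement and (S) for the second. Connecting paths change the counters by $O(1)$.

Every run follows one of finitely many routes. So the growth of a counter, or of a transition inside a strongly connected component, is the largest normal form found for it over all routes. A run uses fewer than $|Q|$ transitions between components. Hence $L_V$ is equivalent to the largest normal form of a transition. Uniqueness is Lemma 3(d). $\square$

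### Proof of Theorem 2

The algorithm of Proposition 7 has polynomial recursion depth. Each call stores a context and a set of polynomially many atoms, and solves polynomially many linear programs. Proposition 8 takes polynomially many stages.

By the proof of Lemma 4, forming $\theta_a$ at most doubles the largest exponent and adds at most two letters to the longest word. All indices are at most $|T|+2$. There are polynomially many settlements along a route, so all normal forms have polynomial size, with exponents in binary. Enumerating the routes gives a polynomial-space algorithm.

Now fix $e$ and let $V$ be strongly connected. Run Proposition 8 with $f_x=N$, and stop if $M\succ N^{N^e}$. In that event $L_V\succeq M$, because every item has value at most $N+O(L_V(N))$.

Call a set of atoms *$j$-light* if

- it contains no atom of the fifth type in (3),
- it does not contain $\xi E(\xi,\xi)$, and
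- it contains $\xi E(b,b)$ for at most $j$ budget symbols $b$.

As long as $M\preceq N^{N^e}$, the set $\mathcal A$ in Proposition 8 is $e$-light. The calls made in the proof of (B) preserve $j$-lightness. Step 2 of (A) recurses only if $\xi E(n,n)\in\mathcal A$, and then the table in Lemma 6 shows that $\mathcal A^-$ is $(j-1)$-light.

So calls of (A) are nested at most $e+1$ deep. Each call of (A) makes at most $d^2$ calls of (B), and each of these leads to polynomially many calls of (A) at the next depth. The total time is polynomial. $\square$

## 7. Every normal form occurs

We prove Theorem 1(b). One state with a loop that decrements a counter has $L_V(N)=N$. We build the other systems inductively.

A *module* is a VASS with an entry state and an exit state. A *pass* is a run through it. We use three constructors.

- $(x\to y_1,\dots,y_j)$ is one state with a loop that decrements $x$ and increments each listed counter, with multiplicity.
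- $A;B$ joins the exit of $A$ to the entry of $B$ by a zero transition.
- $\mathrm{loop}_y\,A$ has a new state serving as entry and exit. It has a transition to the entry of $A$ that decrements $y$, and a zero transition back from the exit of $A$.

Let $V$ be strongly connected and terminating, with $L_V\sim f$. Fix a state $q$ of $V$ and a module $A$ on fresh counters. Form $V[A]$ by adding a fresh counter $o$ that every transition of $V$ increments, a transition from $q$ into $A$ that decrements $o$, and a zero transition from the exit of $A$ to $q$.

The system $V[A]$ is strongly connected, so up to $\sim$ we may assume that runs start at $q$. A run from counters at most $N$ begins at most $N+L_V(N)$ passes. Conversely, from counters $O(N)$ one can make $f(N)$ passes after first running $V$. In each module below, every loop decrements a counter that its body does not increment. Hence $V[A]$ terminates.

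**From $f$ to $Nf$.** Let $P=(u\to v);(v\to u,x)$. The sum $u+v\le2N$ is invariant. A pass takes $O(N)$ steps and adds at most $2N$ to $x$. If initially $u=v=N$, every pass can add exactly $2N$. So $L_{V[P]}\sim Nf$. This realises every $N^e$.

**From $N^e$ to $N^{N^e}$.** Let $W=(x\to y);\mathrm{loop}_y\,P$. A pass multiplies $x+y$ by at most $2N$, and it can multiply $x$ by $2N$. For $f=N^e$, the largest counter value in $V[W]$ is therefore $\sim N^{N^e}$.

**From $f$ to $F_k(f)$.** Put
$$A_1=(x\to y);(y\to x,x),\qquad A_{j+1}=(x\to c_j);\mathrm{loop}_{c_j}A_j,$$
with fresh counters $c_j$. Put $H_1(s)=2s$ and $H_{j+1}(s)=H_j^{[s]}(s)$. By induction on $j$, if the sum of all module counters is $s$ before a pass through $A_j$, it stays at most $H_j(s)$ during the pass. Also, some pass raises $x$ from $s$ to $H_j(s)$.

Another induction, using (1), gives $F_j\le H_j\le F_j^{[O(1)]}$. So the largest counter value in $V[A_{k-1}]$ is $\succeq F_k(f)$ and is at most $F_k(O(N+L_V(N)))$. It is therefore $\sim F_k(f)$.

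In the last two constructions, let $B(N)$ be the largest counter value, and let $L$, $Q$, $d$ refer to the new system. Steps change counters by $O(1)$, and a run of a terminating system never repeats a configuration. Hence
$$\Omega(B(N)-N)\le L(N)\le|Q|\,(B(N)+1)^d.$$
Lemma 3(c) gives $L\sim B$. Every normal form is obtained by composing these three constructions. $\square$
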